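\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exe}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lipc}{\operatorname{Lip}_c}
\newcommand{\xx}{\langle x\rangle}

\begin{document}

\title[The sharp volume test for stable solutions]{The sharp volume test for stable solutions with convex nonlinearities on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the volume growth which excludes stable solutions of $-\Delta u=f(u)$ on a complete Riemannian manifold, for all convex $f\geq0$ at once. If $\int^\infty r\,\mu(B_r)^{-1/3}\,dr=\infty$, then every bounded stable solution is harmonic. No curvature bound, doubling property or Sobolev inequality is assumed. For every volume bound that makes the integral converge there is a counterexample. The critical order of growth is thus six, whereas the critical Euclidean dimension is ten. We also show that six cannot be replaced by a larger number in the class of manifolds with nonnegative sectional curvature.
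\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq}
-\Delta u=f(u)\qquad\text{in }M,
\end{equation}
where $M$ is a complete, connected, noncompact Riemannian manifold of dimension $m$ and the nonlinearity $f$ is convex. Let $\mu(B_r)$ be the volume of the geodesic ball of radius $r$ about a fixed point $o$. We ask which bounds on $\mu(B_r)$ rule out nontrivial \emph{stable} solutions (Definition \ref{defst}), when nothing else is known about $M$ or $f$.

\smallskip
For $f(u)=|u|^{\sigma-1}u$, $\sigma>1$, Farina \cite{Fa} proved that zero is the only stable solution in $\R^m$ exactly when
\[
m<\alpha(\sigma):=6+\frac{4}{\sigma-1}+4\sqrt{\frac{\sigma}{\sigma-1}}\,;
\]
see \cite{DFSV} for the $p$-Laplacian. Monticelli, Punzo and Sciunzi \cite{MPS} showed that only the volume growth matters in this result. Their theorem, which allows for a potential and for all $p\geq2$, gives the same conclusion on every complete manifold with $\mu(B_r)\leq Cr^{\alpha(\sigma)}/\log r$ for large $r$. Graphs are treated in \cite{Gu}. Since $\alpha(\sigma)$ decreases to $10$, volume growth of order ten excludes all the powers simultaneously.

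In $\R^m$ the number ten also governs general nonlinearities. Building on the work of Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS}, Dupaigne and Farina \cite{DF2} proved that stable solutions which are bounded below are constant if $f\geq0$ and $m\leq10$; see \cite{HZZ} for sign-changing $f$. These proofs rely on the dilations of $\R^m$. On manifolds, the closest earlier result is due to Farina, Mari and Valdinoci \cite{FMV}: bounded stable solutions are constant if $f\geq0$, $\operatorname{Ric}\geq0$ and $\mu(B_r)=o(r^4\log r)$.

It is therefore natural to ask whether the principle of \cite{MPS}, that volume growth can play the role of the dimension, extends to general convex nonlinearities. One would also like an exact condition, comparable to the classical test
\begin{equation}\label{parab}
\int^\infty\frac{r\,dr}{\mu(B_r)}=\infty
\end{equation}
for the constancy of bounded superharmonic functions (see \cite{Gr}).

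\medskip
We answer both questions. The exact condition is
\begin{equation}\label{test}
\int^\infty\frac{r\,dr}{\mu(B_r)^{1/3}}=\infty .
\end{equation}
It is sufficient on every complete manifold (Theorem \ref{thm1} and Corollary \ref{cor1}), also for sign-changing solutions and, if $f$ is superlinear in the sense of \eqref{AR}, for unbounded ones. No weaker upper bound on the volume is sufficient (Theorem \ref{thm2}). For instance, the growth $r^6(\log r)^3$ is admissible and $r^6(\log r)^{3+\varepsilon}$ is not. The drop from ten to six is not an effect of negative curvature. In every dimension $m\geq11$ we find counterexamples with nonnegative sectional curvature and growth of order less than ten, and the order tends to six as $m\to\infty$ (Theorem \ref{thm3}). The same construction shows that the exponent four in \cite{FMV} is the best one valid in all dimensions.

\smallskip
Two ingredients of the proof are classical. By convexity, $w=f(u)$ is a subsolution of the linearized equation, a fact which underlies the work of Nedev \cite{Ne}. As in \cite{BCN,AC}, we divide $w$ by a positive solution of that equation and study the energy of the quotient. On their own, these ideas only reach growth of order four. The number six has appeared in Euclidean problems under additional quantitative assumptions on $f$, such as a positive lower bound for $ff''/(f')^2$; see \cite{DF1,FF}. Such bounds are not available here, since $f$ may be affine on long intervals.

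The new step is a two-sided estimate of the measure $\nu=\Delta w+f'(u)w$, by which $w$ fails to be a solution. Stability bounds $\nu$ from above by the square root of the energy (Proposition \ref{PR1}). The equation bounds $\nu$ from below by $w^2$, up to an error whose coefficient is summable over the scales for every convex $f$ (Proposition \ref{PR2}). Together they give a discrete Riccati inequality, whose solutions blow up under \eqref{test}.

\medskip
Section \ref{MRes} contains the statements. The two estimates are proved in Section \ref{ARes}, the nonexistence results in Section \ref{Pr1}, and their optimality in Section \ref{Pr2}.

\section{Statement of the main results}\label{MRes}

In the nonexistence results, $\mu$ may be any measure on $(M,g)$ with a smooth positive density, and $\Delta$ is the corresponding weighted Laplacian. In all the counterexamples, $\mu$ is the Riemannian volume. Integrals are over $M$ unless otherwise indicated, and $\Lipc(M)$ is the space of compactly supported Lipschitz functions. The function $f:\R\to\R$ is always locally Lipschitz, and we set
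\[
f'(t):=\liminf_{s\uparrow t}\frac{f(t)-f(s)}{t-s}.
\]
For a convex function this is the left derivative.

\begin{defn}\label{defst}
A solution $u\in C^2(M)$ of \eqref{eq} is \emph{stable} if
\begin{equation}\label{stab}
\int f'(u)\psi^2\,d\mu\leq\int|\nabla\psi|^2\,d\mu\qquad\text{for all }\psi\in\Lipc(M).
\end{equation}
\end{defn}

By elliptic regularity, every locally bounded weak solution is of class $C^2$.

\begin{defn}
Condition \textbf{(HV)} is the volume condition \eqref{test}. Condition \textbf{(HF)} requires that $f$ be nondecreasing on $\R$, that $f(0)=0$, and that $f$ be positive and convex on $(0,\infty)$.
\end{defn}

\begin{rem}
Condition \textbf{(HV)} holds if $\mu(B_r)\leq Cr^6(\log r)^3$ for large $r$. Since $\mu(B_r)$ is monotone, it also holds if $\mu(B_{r_k})\leq Cr_k^6$ along a single sequence $r_k\to\infty$.
\end{rem}

Our main result is the following.

\begin{thm}\label{thm1}
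Assume \textup{\textbf{(HV)}} and \textup{\textbf{(HF)}}, and let $u$ be a stable solution of \eqref{eq}. Suppose that either $u$ is bounded above, or
\begin{equation}\label{AR}
\liminf_{t\to+\infty}\frac{tf'(t)}{f(t)}>1 .
\end{equation}
Then $u\leq0$ in $M$.
\end{thm}

\begin{cor}\label{cor1}
Assume \textup{\textbf{(HV)}}, and let $u$ be a stable solution of \eqref{eq}.
\begin{itemize}
\item[(i)] If $f:\R\to[0,\infty)$ is convex and $u$ is bounded, then $f(u)\equiv0$. Thus $u$ is harmonic, and it is constant if $f$ has at most one zero.
\item[(ii)] If $f\in C^1(\R)$ is odd and satisfies \textup{\textbf{(HF)}} and \eqref{AR}, then $u\equiv0$.
\end{itemize}
\end{cor}

A potential can be included, as in \cite{MPS}.

\begin{cor}\label{cor2}
Let $V$ be smooth, with $V(x)\geq c\,(1+\operatorname{dist}(x,o))^a$ for some $c>0$ and $a>-2$. Theorem \ref{thm1} and Corollary \ref{cor1} hold for the equation $-\Delta u=V(x)f(u)$, with $Vf'(u)$ in place of $f'(u)$ in \eqref{stab}, if \textup{\textbf{(HV)}} is replaced by
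\[
\int^\infty r^{1+a}\Big(\int_{B_r}V\,d\mu\Big)^{-1/3}dr=\infty .
\]
\end{cor}

We turn to optimality.

\begin{thm}\label{thm2}
Let $m\geq3$, and let $v:[1,\infty)\to(0,\infty)$ be any nondecreasing function with
\[
\int_1^\infty\frac{r\,dr}{v(r)^{1/3}}<\infty .
\]
There is a smooth complete $m$-dimensional Riemannian manifold, with $\mu(B_r)\leq v(r)$ for all $r\geq1$, on which the equation $-\Delta u=u_+$ has a stable solution such that $|u|\leq1$ and $\max u=1$.
\end{thm}

Hence, for a nondecreasing function $v$, the statement of Corollary \ref{cor1}(i) is true on all complete manifolds with $\mu(B_r)\leq v(r)$ \emph{if and only if} $\int^\infty r\,v(r)^{-1/3}dr=\infty$.

\begin{thm}\label{thm3}
Let $m\geq11$ and
\[
N>4+\frac{6}{\sqrt{m-1}-2}.
\]
There are a smooth complete rotationally symmetric metric on $\R^m$, with nonnegative sectional curvature and $\mu(B_r)\leq Cr^N$ for $r\geq1$, and a nonnegative $f\in C^1(\R)$, such that \eqref{eq} has a smooth, positive, bounded, nonconstant stable solution. If
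\[
N>6+\frac{8}{\sqrt{m-1}-1},
\]
then one can also require that $f$ be convex and satisfy \textup{\textbf{(HF)}}.
\end{thm}

Both lower bounds for $N$ are less than $10$ when $m\geq11$. Without convexity and without curvature assumptions, stability does not improve the exponent two in \eqref{parab}, as the next example shows.

\begin{exe}
Let $N>2$. Let $f$ be smooth and nondecreasing, with $f=0$ on $(-\infty,1]$ and $f=1$ on $[2,\infty)$. Take a smooth $\rho>0$ on $(0,3]$ which equals $t^{-2-2/(N-2)}$ near $0$, and solve $-U''=\rho f(U)$ with $U(t)=t$ on $(0,1]$. If $\rho$ is small enough on $[1,3]$, then $U(3)>2$, $U'(3)>0$ and $\rho f'(U)\leq1/(4t^2)$. Extend $\rho$ to a smooth positive function with $\int_3^\infty\rho=U'(3)$ and $\rho=e^{-2t}$ for large $t$, and extend $U$ as a solution. In the coordinate $e^{-t+i\vartheta}$, the metric $\rho(t)(dt^2+d\vartheta^2)$ is smooth and complete on the unit disc, and $\mu(B_r)\leq Cr^N$ for $r\geq1$. The function $u=U(t)$ is a bounded solution of \eqref{eq} with $f(u)\not\equiv0$. It is stable by Hardy's inequality in the variable $t$.
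\end{exe}

\begin{rem}
Let us delimit these results. We treat only the Laplacian, and for a pure power the condition in \cite{MPS} allows faster polynomial growth than \textbf{(HV)}. Theorem \ref{thm2} uses the Lipschitz function $t_+$; within the class of $C^1$ nonlinearities we prove the optimality of the exponent six, but not that of the logarithmic corrections. We do not determine the best exponent under $\operatorname{Ric}\geq0$ in a fixed dimension.
\end{rem}

\section{Auxiliary results}\label{ARes}

Throughout this section $f$ satisfies \textbf{(HF)} and \eqref{AR}, and $u$ is a stable solution of \eqref{eq}. The positive constants $c,C$ depend only on $f$. We first introduce the objects to be estimated.

\smallskip
\noindent\emph{A truncation of $f$.} Define the convex function
\[
F(t):=\begin{cases}0,&t\leq0,\\ f(t),&0\leq t\leq1,\\ f(1)+f'(1)(t-1),&t\geq1,\end{cases}
\]
and set $w:=F(u)$. Then
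\begin{equation}\label{F1}
0\leq F'\leq f'\quad\text{on }\R,\qquad 0<F(t)\leq\min\{f(t),\,tF'(t)\}\quad\text{for }t>0 .
\end{equation}
The function $W:=f'F-fF'$ vanishes on $(-\infty,1]$. For $t>1$,
\[
W(t)=f'(1)\Big[\Big(t-1+\frac{f(1)}{f'(1)}\Big)f'(t)-f(t)\Big]\geq0,
\]
because $f(t)\leq f(1)+(t-1)f'(t)$ and $f'(t)\geq f'(1)$. By \eqref{AR} there is $\theta\in(1,2]$ such that $tf'\geq\theta f$ for large $t$. It follows that $W(t)\geq cf(t)\geq ct^\theta$ for large $t$. We can therefore fix $T\geq1$ such that
\begin{equation}\label{F2}
FW\geq cF^{1+\theta}\quad\text{on }[T,\infty),
\end{equation}
and we put $q:=2/(1+\theta)\in[2/3,1)$.

For $\ell>0$ let
\[
h(\ell):=\int_0^{2T}\frac{\ell F'(t)}{\ell^2+F'(t)^2}\,dt\in(0,T].
\]
This measures the length of the range on which the slope of $F$ is comparable to $\ell$. The integrand is at most $\min\{\ell/F',F'/\ell\}$, so summing two geometric series gives
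\begin{equation}\label{hsum}
\sum_{j\geq0}h(16^{-j})\leq6T .
\end{equation}
Since $F(t)=\int_0^tF'$ and $F'$ is nondecreasing, we also have
\begin{equation}\label{star}
F(t)\leq h(\ell)\,\frac{\ell^2+F'(t)^2}{\ell}\qquad\text{for }t\leq2T .
\end{equation}

\smallskip
\noindent\emph{The defect measure.} For a nondecreasing, left continuous $G:\R\to\R$ we define $\nu_G$ by
\begin{equation}\label{nuG}
\int\psi\,d\nu_G:=\int G(u)\big(f(u)\psi-\nabla u\cdot\nabla\psi\big)\,d\mu,\qquad\psi\in\Lipc(M).
\end{equation}
If $G$ is smooth, testing \eqref{eq} with $G(u)\psi$ shows that $d\nu_G=G'(u)|\nabla u|^2d\mu\geq0$. A general $G$ is a locally bounded pointwise limit of smooth nondecreasing functions. Hence \eqref{nuG} always defines a nonnegative Radon measure, which depends linearly on $G$. We set
\[
d\nu:=d\nu_{F'}+W(u)\,d\mu\geq0 .
\]
Since $\nabla w=F'(u)\nabla u$ a.e., we have
\begin{equation}\label{defect}
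\int\big(\nabla w\cdot\nabla\psi-f'(u)w\psi\big)\,d\mu=-\int\psi\,d\nu\qquad\text{for all }\psi\in\Lipc(M).
\end{equation}

\smallskip
\noindent\emph{The energy.} The potential $f'(u)$ is locally bounded. Therefore \eqref{stab} implies that $\Delta\phi+f'(u)\phi=0$ has a positive weak solution $\phi\in C^1(M)$; see \cite{FS} and \cite[Chapter 3]{PRS}. (A weighted Laplacian is reduced to this case by conjugation with the square root of the density.) We put $z:=w/\phi$ and define the Radon measure
\[
dE:=\phi^2|\nabla z|^2\,d\mu+w\,d\nu .
\]

The proof of Theorem \ref{thm1} rests on the next two propositions.

\begin{prop}\label{PR1}
Let $\eta\in\Lipc(M)$, and let $U\subset M$ be a bounded Borel set. If $\nabla\eta=0$ a.e.\ outside $U$, then
\begin{equation}\label{A}
\int\eta\,dE\leq E(U)^{1/2}\Big(\int w^2|\nabla\eta|^2\,d\mu\Big)^{1/2}.
\end{equation}
If $\eta=0$ outside $U$, then
\begin{equation}\label{B}
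\int\eta\,d\nu\leq E(U)^{1/2}\Big(\int|\nabla\eta|^2\,d\mu\Big)^{1/2}.
\end{equation}
\end{prop}

\begin{prop}\label{PR2}
Let $\ell>0$, and let $\chi\in\Lipc(M)$ satisfy $0\leq\chi\leq1$ and $|\nabla\chi|^2\leq\ell$. Then, with $U:=\{\chi>0\}$,
\begin{equation}\label{C}
\begin{split}
\ell\int_{\{\chi=1\}}w^2\,d\mu\leq C\Big[&\big(E(U)\,\ell^3\mu(U)\big)^{1/2}+h(\ell)^2\,\ell^3\mu(U)\\
&+\ell\,E(U)^q\mu(U)^{1-q}\Big].
\end{split}
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition \ref{PR1}]
Let $\xi$ be locally Lipschitz and $\psi\in\Lipc(M)$. Testing the equation for $\phi$ with $\xi\psi/\phi$ gives
\begin{equation}\label{gs}
\int\big(\nabla\xi\cdot\nabla\psi-f'(u)\xi\psi\big)\,d\mu=\int\phi^2\,\nabla\frac{\xi}{\phi}\cdot\nabla\frac{\psi}{\phi}\,d\mu .
\end{equation}
Take $\xi=w$ and $\psi=w\eta$. By \eqref{defect},
\[
\int\eta\,dE=-\int w\,\phi\,\nabla z\cdot\nabla\eta\,d\mu,
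\]
and \eqref{A} follows from the Cauchy--Schwarz inequality. With $\xi=w$ and $\psi=\eta$ we obtain instead
\[
\int\eta\,d\nu=-\int_U\phi^2\,\nabla z\cdot\nabla\frac{\eta}{\phi}\,d\mu\leq E(U)^{1/2}\Big(\int\phi^2\Big|\nabla\frac{\eta}{\phi}\Big|^2d\mu\Big)^{1/2}.
\]
By \eqref{gs} with $\xi=\psi=\eta$, and since $f'\geq0$, the last integral is at most $\int|\nabla\eta|^2d\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PR2}]
Write $h=h(\ell)$, and introduce the normalized slope and height
\[
X(t):=\frac{F'(t)}{\ell},\qquad Y(t):=\frac{F(t)}{h\ell}.
\]
Then \eqref{star} reads
\begin{equation}\label{XY}
Y\leq1+X^2\qquad\text{for }t\leq2T .
\end{equation}
Inside integrals, functions of $t$ are evaluated at $t=u$.

\smallskip
\noindent\textbf{Step 1}. Set
\[
G:=\min\{2TF',\ 2h\ell X^2\}.
\]
The map $s\mapsto\min\{2Ts,2hs^2/\ell\}$ is nondecreasing on $[0,\infty)$, with Lipschitz constant at most $4T$. Thus $G$ and $4TF'-G$ are both nondecreasing and left continuous, and
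\begin{equation}\label{Gnu}
0\leq\nu_G\leq4T\nu_{F'}\leq4T\nu .
\end{equation}
Let $t\leq2T$. If $X\geq1$, then $F\leq G$ by \eqref{F1} and \eqref{XY}. If $X\leq1$, then $F\leq2h\ell$. In both cases
\begin{equation}\label{FG}
F^2\leq GF+4h^2\ell^2 .
\end{equation}

\noindent\textbf{Step 2}. Let $k:=1+(1+Y)^{-1/4}$. This is a nonincreasing Lipschitz function of $t$, with
\[
1\leq k\leq2,\qquad |k'|=\frac{X}{4h}(1+Y)^{-5/4}.
\]
Let $\zeta$ be smooth and nonincreasing, equal to $1$ for $t\leq T$ and to $0$ for $t\geq2T$. We use $\psi=k(u)\zeta(u)\chi^{14}$ in \eqref{nuG}. The integrand on the right vanishes a.e.\ outside $S:=\{0<u<2T\}$. On $S$ we have $X>0$ and $f\geq F=h\ell Y$. Moreover, by Young's inequality,
\begin{align*}
-\nabla u\cdot\nabla\psi&\geq\zeta\Big(|k'|\,|\nabla u|^2\chi^{14}-14k\chi^{13}|\nabla u|\,|\nabla\chi|\Big)\\
&\geq-49\,\zeta\,\frac{k^2}{|k'|}\,\ell\chi^{12}
\geq-C_1\zeta\,h\ell\,\frac{(1+Y)^{5/4}}{X}\,\chi^{12},
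\end{align*}
where $C_1=784$. In view of \eqref{Gnu}, we obtain
\begin{equation}\label{flux}
\frac12\int_S\zeta\,GF\chi^{14}\,d\mu\leq8T\int\chi^{14}\,d\nu+h\ell\int_S G\,\chi^{12}\,H_+\,d\mu,
\end{equation}
where
\[
H:=C_1\frac{(1+Y)^{5/4}}{X}-\frac12Y\chi^2 .
\]

\noindent\textbf{Step 3}. We claim that
\begin{equation}\label{claim}
X^2\chi^{10}H_+\leq CX\qquad\text{on }S .
\end{equation}
This is clear where $Y\leq2$. Where $Y>2$, \eqref{XY} gives $X>1$ and $Y\leq2X^2$, so that
\[
H\leq Y\big(CX^{-1/2}-\tfrac12\chi^2\big).
\]
Hence $H>0$ forces $\chi^2\leq CX^{-1/2}$, and then
\[
X^2\chi^{10}H\leq C\,X^2\cdot X^{-5/2}\cdot X^2\cdot X^{-1/2}=CX .
\]
This proves \eqref{claim}. Since $G\leq2h\ell X^2$, the last term in \eqref{flux} is at most
\[
Ch^2\ell\int F'(u)\chi^2\,d\mu\leq Ch^2\ell\int|\nabla\chi|^2\,d\mu\leq Ch^2\ell^2\mu(U),
\]
where we used \eqref{F1} and \eqref{stab}. We combine this with \eqref{FG}, \eqref{flux}, and \eqref{B} for $\eta=\chi^{14}$, and find
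\begin{equation}\label{low}
\int_{\{u\leq T\}}w^2\chi^{14}\,d\mu\leq C\big(E(U)\,\ell\mu(U)\big)^{1/2}+Ch^2\ell^2\mu(U).
\end{equation}

\noindent\textbf{Step 4}. On $\{u>T\}$, \eqref{F2} gives $dE\geq wW(u)\,d\mu\geq cw^{1+\theta}d\mu$. By H\"older's inequality,
\[
\int_{U\cap\{u>T\}}w^2\,d\mu\leq CE(U)^q\mu(U)^{1-q}.
\]
Adding \eqref{low} and multiplying by $\ell$ yields \eqref{C}.
\end{proof}

We shall also use an elementary observation.

\begin{lem}\label{exp}
Let $\xi\not\equiv0$ be bounded and continuous, and let $\lambda>0$. If
\[
\lambda\int\xi^2\chi^2\,d\mu\leq\int\xi^2|\nabla\chi|^2\,d\mu\qquad\text{for all }\chi\in\Lipc(M),
\]
then \textup{\textbf{(HV)}} fails.
\end{lem}

\begin{proof}
Let $J(r)=\int_{B_r}\xi^2d\mu$. The linear cutoff between $B_r$ and $B_{r+1}$ gives $J(r+1)\geq(1+\lambda)J(r)$. Since $\xi$ is bounded, $\mu(B_r)$ grows at least exponentially.
\end{proof}

\section{Proof of Theorem \ref{thm1} and of its corollaries}\label{Pr1}

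\begin{proof}[Proof of Theorem \ref{thm1}]
If $u$ is bounded above, choose $t_1>\max\{0,\sup u\}$ and replace $f$ on $[t_1,\infty)$ by $f(t_1)+f'(t_1)(t-t_1)+(t-t_1)^2$. This affects neither \eqref{eq} nor \eqref{stab}. We may thus assume \eqref{AR} and use the results of Section \ref{ARes}. All cutoffs below are piecewise linear functions of the distance from $o$.

\smallskip
\noindent\textbf{Step 1}. We show that
\begin{equation}\label{Eup}
E(B_R)\leq CR^{-6}\mu(B_{2R})\qquad\text{for all }R\geq1 .
\end{equation}
Let $R\leq r<r'\leq2R$, $\bar r=(r+r')/2$ and $\ell=4(r'-r)^{-2}$. Take $\eta$ equal to $1$ on $B_r$ and to $0$ outside $B_{\bar r}$. Take $\chi$ equal to $1$ on $B_{\bar r}$ and to $0$ outside $B_{r'}$. Write $Z=E(B_{r'})$, $v=\mu(B_{2R})$ and $n=1/(1-q)\geq3$. From \eqref{A}, \eqref{C} and $h\leq T$ we get
\[
E(B_r)\leq C\Big[Z^{\frac34}(\ell^3v)^{\frac14}+Z^{\frac12}(\ell^3v)^{\frac12}+Z^{\frac{1+q}2}(\ell^nv)^{\frac{1-q}2}\Big].
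\]
By Young's inequality, and since $r'-r\leq R$ and $R\geq1$,
\[
E(B_r)\leq\frac12E(B_{r'})+C(\ell^3+\ell^n)v\leq\frac12E(B_{r'})+\frac{CR^{2n-6}v}{(r'-r)^{2n}} .
\]
Iterate this along the radii $r_i=(2-\tau^i)R$, where $\tau^{2n}=3/4$. The resulting series is geometric with ratio $2/3$, and $E(B_{2R})$ is finite. This proves \eqref{Eup}.

\smallskip
\noindent\textbf{Step 2}. For $j\geq0$ set $R_j=4^j$ and
\[
E_j:=E(B_{R_j}),\quad e_j:=E_{j+1}-E_j,\quad\omega_j:=R_j^{-6}\mu(B_{8R_j}),\quad h_j:=h(16^{-j}).
\]
The integral in \eqref{test}, taken over $[8R_j,8R_{j+1}]$, is at most $C\omega_j^{-1/3}$. So \textbf{(HV)} implies
\begin{equation}\label{div}
\sum_j\omega_j^{-1/3}=\infty .
\end{equation}
By Step 1,
\begin{equation}\label{Eom}
e_j\leq E_{j+1}\leq C\omega_j .
\end{equation}
Now let $\eta=1$ on $B_{2R_j}$ and $\eta=0$ outside $B_{3R_j}$. Let $\chi=1$ on $B_{3R_j}\setminus B_{2R_j}$ and $\chi=0$ outside $B_{4R_j}\setminus B_{R_j}$. We apply \eqref{A} and \eqref{C} with $\ell=16^{-j}\leq1$. Here $E(U)\leq e_j$ and $\ell^3\mu(U)\leq\omega_j$. Since $q\geq2/3$, the last term in the bracket of \eqref{C} is at most $e_j^q\omega_j^{1-q}$, which by \eqref{Eom} is at most $C(e_j\omega_j)^{1/2}$. We arrive at
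\begin{equation}\label{ric}
E_j^2\leq C\big(e_j^{3/2}\omega_j^{1/2}+h_j^2\,e_j\,\omega_j\big).
\end{equation}

\noindent\textbf{Step 3}. We prove that $E\equiv0$. Suppose on the contrary that $E_{j_0}>0$, and allow constants to depend on $E_{j_0}$. We claim that
\begin{equation}\label{tele}
\omega_j^{-1/3}\leq C\big(E_j^{-1/3}-E_{j+1}^{-1/3}+h_j\big)\qquad\text{for all }j\geq j_0 .
\end{equation}
If $E_{j+1}\geq2E_j$, this follows from \eqref{Eom}. Otherwise
\[
e_jE_j^{-4/3}\leq C\big(E_j^{-1/3}-E_{j+1}^{-1/3}\big),
\]
and we use \eqref{ric}. If the first term on its right-hand side is the larger one, then $\omega_j^{-1/3}\leq Ce_jE_j^{-4/3}$. If the second is the larger one, then
\[
\omega_j^{-1/3}\leq Ch_j^{2/3}\big(e_jE_j^{-2}\big)^{1/3}\leq C\big(h_j+e_jE_j^{-2}\big)\leq C\big(h_j+e_jE_j^{-4/3}\big).
\]
This proves \eqref{tele}. By \eqref{hsum}, the right-hand side of \eqref{tele} is summable, in contradiction with \eqref{div}.

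\smallskip
\noindent\textbf{Step 4}. Since $E\equiv0$, the function $z$ is constant. If $z=0$, then $u\leq0$, as required.

Suppose that $z>0$. Then $u>0$ and $w>0$ everywhere, so $\nu=0$ and $\nu_{F'}=0$. As $f(u)>0$, the function $u$ is nonconstant and does not attain its infimum. Let $\nu_t$ denote the measure \eqref{nuG} for $G=\mathbf 1_{(t,\infty)}$. We have $F'=\int\mathbf 1_{(t,\infty)}\,F''(dt)$, where $F''$ is a finite nonnegative measure. By Fubini's theorem, $\nu_t=0$ for $F''$-almost every $t$.

The identity $\nu_t=0$ means that $-\Delta(u-t)_+=f(u)\mathbf 1_{\{u>t\}}\geq0$ weakly. By the strong maximum principle, this is impossible when $\inf u<t<\sup u$. Hence $F'$ equals a constant $\lambda>0$ on $(\inf u,\sup u)$, and $f'(u)\geq\lambda$ in $M$. Now \eqref{stab} and Lemma \ref{exp}, with $\xi\equiv1$, contradict \textbf{(HV)}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
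For (ii), apply Theorem \ref{thm1} to $u$ and to $-u$.

For (i), we may assume that $u$ is nonconstant. Being superharmonic, it satisfies $u>a:=\inf u$. We claim that $f(a)=0$. If not, $f\geq c>0$ on some interval $[a,a+\varepsilon]$. Put $\xi=(a+\varepsilon-u)_+$ and test \eqref{eq} with $\xi\chi^2$:
\[
\frac c\varepsilon\int\xi^2\chi^2\,d\mu\leq\int f(u)\xi\chi^2\,d\mu=-\int\nabla\xi\cdot\nabla(\xi\chi^2)\,d\mu\leq\int\xi^2|\nabla\chi|^2\,d\mu .
\]
This is excluded by Lemma \ref{exp}. Thus $f(a)=0$, and $f$ is nondecreasing on $[a,\infty)$. We may redefine $f$ to be zero on $(-\infty,a]$. If now $f\equiv0$, there is nothing to prove. Otherwise let $b$ be the largest zero of $f$. Then $f(\cdot+b)$ satisfies \textbf{(HF)}, so Theorem \ref{thm1} gives $u\leq b$, that is, $f(u)\equiv0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The weighted manifold $(M,Vg,V\mu)$ has the same Dirichlet integral as $(M,g,\mu)$, and its Laplacian is $V^{-1}\Delta$. On it, $u$ is a stable solution of \eqref{eq}. For a suitable $c'>0$ and all $r\geq1$, its ball of radius $c'r^{1+a/2}$ about $o$ is contained in $B_r$. Hence it is complete, and a change of variable shows that it satisfies \textbf{(HV)}.
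\end{proof}

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}\label{Pr2}

In the first construction $u=\cos y$ on the strip $|y|\leq\pi/2$. We enlarge the strip so slightly that a Hardy inequality along it compensates for the loss of stability. A conformal change of metric in the added layer then makes the manifold complete.

\begin{proof}[Proof of Theorem \ref{thm2}]
Constants may now depend on $v$ and $m$.

\smallskip
\noindent\textbf{Step 1}. We regularize $v$. Set $v=v(1)$ on $(0,1)$ and $\delta_0(\tau):=e^{2\tau}v(e^\tau)^{-1/3}$. By assumption $\delta_0\in L^1(\R)$. By the monotonicity of $v$, we have $\delta_0\geq e^{-2}\delta_0(\tau)$ on $[\tau-1,\tau]$. Let $\delta$ be the convolution of $\delta_0$ with $1/\cosh(\tau/2)$. Then $\delta$ is smooth, positive and integrable, and
\begin{equation}\label{delta}
|\delta'|\leq\frac\delta2,\qquad\delta\geq c\,\delta_0,\qquad I(\tau):=\int_\tau^\infty\delta\geq2\delta(\tau).
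\end{equation}
For $x\in\R$ let $\xx=\sqrt{1+x^2}$. Evaluating $\delta$ and $I$ at $\tau=\log\xx$, we define
\[
\sigma(x):=\frac{\xx}{\delta I^2},\qquad D(x):=c_0\,\frac{\delta^2}{\xx^2I^2},
\]
where $c_0\in(0,1]$ is chosen below. By \eqref{delta}, $0<D\leq1$ and $|D'|\leq4$.

Let $\Gamma(x)=\int_{|x|}^\infty\sigma^{-1}$. For $x\geq1$ we have $dx/\xx\leq\sqrt2\,d\tau$, and $I'=-\delta$. It follows that $\Gamma\leq CI^3$ for $|x|\geq1$, and hence for all $x$. We apply Hardy's inequality in the variable $\Gamma$ on each half-line. For $\psi\in\Lipc(\R)$ and $c_0$ small enough, it gives
\begin{equation}\label{hardy}
\int_\R\sigma\,(\psi')^2\,dx\geq\int_\R\frac{\psi^2}{4\sigma\Gamma^2}\,dx\geq\int_\R2D\,\sigma\,\psi^2\,dx .
\end{equation}

\noindent\textbf{Step 2}. We define the manifold. Put
\[
\xi(x,y):=\frac{|y|-\pi/2}{D(x)},\qquad\Omega:=\{(x,y)\in\R^2:\ \xi<1\}.
\]
Let $\zeta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[1/2,\infty)$. The function
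\[
\beta:=1+\frac{\xx^2}{D^2}\,\frac{\zeta(\xi)}{(1-\xi)^4}
\]
is smooth in $\Omega$. Let $(\mathbb T^{m-2},g_0)$ be a flat torus of unit volume. For $\varepsilon>0$ set
\[
M:=\Omega\times\mathbb T^{m-2},\qquad g:=\beta\,(dx^2+dy^2)+(\varepsilon\sigma(x))^{\frac2{m-2}}g_0,
\]
and choose $o$ above the origin of $\Omega$. The volume element is $d\mu=\varepsilon\beta\sigma\,dx\,dy\,d\vartheta$.

The function $\varrho:=\xx\max\{2,(1-\xi)^{-1}\}$ is proper on $M$. Its Euclidean gradient has length at most $2$ where $\xi<1/2$. Where $\xi>1/2$, the length is at most
\[
\frac1{1-\xi}+\frac{5\xx}{D(1-\xi)^2}\leq6\sqrt\beta .
\]
Thus $\varrho$ is $6$-Lipschitz on $(M,g)$. Consequently $M$ is complete, and $B_r\subset\{\varrho<8r\}$ for $r\geq1$.

\smallskip
\noindent\textbf{Step 3}. We estimate the volume. On $\{\varrho<R\}$ we have $\xx<R$ and $1-\xi>\xx/R$. Integrating first in $y$, we get
\begin{align*}
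\mu(\{\varrho<R\})&\leq C\varepsilon\int_{\{\xx<R\}}\sigma\Big(1+\frac{\xx^2}{D}\,\frac{R^3}{\xx^3}\Big)dx\\
&\leq C\varepsilon R^3\int_{\{\xx<R\}}\frac{\xx^2}{\delta(\log\xx)^3}\,dx .
\end{align*}
By \eqref{delta}, $\delta(\log\xx)\geq(\xx/R)^{1/2}\delta(\log R)$. The last expression is therefore at most $C\varepsilon R^6\delta(\log R)^{-3}$. Taking $R=8r$ and using \eqref{delta} again, we obtain
\[
\mu(B_r)\leq C\varepsilon\,r^6\,\delta_0(\log r)^{-3}=C\varepsilon\,v(r)\qquad\text{for }r\geq1 .
\]
The constant $C$ does not depend on $\varepsilon$, and we choose $\varepsilon=1/C$.

\smallskip
\noindent\textbf{Step 4}. Let $u=\cos y$ for $|y|\leq\pi/2$, and $u=\pi/2-|y|$ elsewhere. Then $u\in C^2(M)$, $|u|\leq1$ and $\max u=1$. Since $\beta=1$ on $\{u>0\}$,
\[
-\Delta u=-\beta^{-1}u_{yy}=u_+ .
\]
To prove stability, let $\psi\in\Lipc(M)$, extended by zero to $\R^2\times\mathbb T^{m-2}$. The vertical sections of $\Omega$ have length $\pi+2D(x)$. So, for fixed $x$ and $\vartheta$,
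\[
\int\psi_y^2\,dy\geq\Big(1+\frac{2D}\pi\Big)^{-2}\int\psi^2\,dy\geq(1-2D)\int\psi^2\,dy .
\]
We combine this with \eqref{hardy}, applied for fixed $y$ and $\vartheta$, and conclude that
\begin{align*}
\int_M|\nabla\psi|^2\,d\mu&\geq\varepsilon\int\sigma\,(\psi_x^2+\psi_y^2)\,dx\,dy\,d\vartheta\\
&\geq\varepsilon\int\sigma\psi^2\,dx\,dy\,d\vartheta\geq\int_{\{u\geq0\}}\psi^2\,d\mu .
\end{align*}
Hence $u$ is stable.
\end{proof}

In the second construction the manifold looks $m$-dimensional on some long ranges of scales, and almost one- or two-dimensional on the others. Near the pole we use the Euclidean profile from \cite{Vi}.

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $s=\sqrt{m-1}>3$. Put $a=0$ for the first assertion and $a=1$ for the second.

\smallskip
\noindent\textbf{Step 1}. There is a smooth $1$-periodic function $K_0$, with values in $(a,s)$ and constant near the integers, such that
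\begin{equation}\label{K}
\int_0^1(K_0-1)^2>4,\qquad1+\int_0^1K_0^2<N .
\end{equation}
Indeed, consider the step function equal to $s$ on a fraction $\lambda$ of the period and to $a$ on the rest. The first integral equals $4$ when $\lambda=\lambda_a$, where
\[
\lambda_0=\frac3{s(s-2)}<1,\qquad\lambda_1=\frac4{(s-1)^2}<1 .
\]
For these values, the left-hand side of the second inequality equals $4+6/(s-2)$ and $6+8/(s-1)$, respectively. It suffices to take $\lambda$ slightly larger than $\lambda_a$ and to approximate in $L^2$.

Choose a smooth $K:\R\to(a,s]$ which equals $s$ on $(-\infty,1]$, is nonincreasing on $[1,2]$, and equals $K_0$ on $[2,\infty)$. We write $\tau=\log r$ and denote $d/d\tau$ by a dot. For a large $L$ set
\[
\kappa(\tau):=K(\tau/L),\qquad A:=\frac{\kappa^2-1}2,\qquad\gamma:=\frac{(\kappa-1)^2}2-\varepsilon .
\]
Here $\varepsilon>0$ is fixed independently of $L$. We take it so small that the mean $\bar\gamma$ of $\gamma$ over a period exceeds $2$ and, if $a=1$, so small that $\inf\gamma>0$. Note the identity
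\begin{equation}\label{id}
\gamma(1+\kappa^2-\gamma)=A^2-2\kappa\varepsilon-\varepsilon^2 .
\end{equation}

\noindent\textbf{Step 2}. Let $g=dr^2+\Psi(r)^2g_{\mathbb S^{m-1}}$, where $\Psi(r)=r$ for $r\leq e^L$ and $r\Psi'/\Psi=\varkappa:=\kappa^2/s^2$. Then
\[
r^2\Psi''/\Psi=\dot\varkappa-\varkappa(1-\varkappa).
\]
For $\tau\leq2L$ we have $\dot\varkappa\leq0$. For $\tau\geq2L$ we have $\varkappa(1-\varkappa)\geq c>0$ and $\dot\varkappa=O(1/L)$. So, for large $L$, $\Psi$ is concave and $0<\Psi'\leq1$. The radial and tangential sectional curvatures, $-\Psi''/\Psi$ and $(1-(\Psi')^2)/\Psi^2$, are therefore nonnegative. The logarithmic derivative of $\Psi^{m-1}$ with respect to $\tau$ is $\kappa^2$. By \eqref{K}, $\mu(B_r)\leq Cr^N$ for $r\geq1$. On radial functions, $\Delta=\partial_r^2+\kappa^2r^{-1}\partial_r$.

\smallskip
\noindent\textbf{Step 3}. Let $\theta=r^2/(1+r^2)$ and $b=\gamma\theta$, and define
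\[
Q(r):=r\exp\Big(-\int_{-\infty}^{\log r}b\,d\tau\Big),\qquad u(r):=\int_r^\infty Q .
\]
Since $Q\leq Cr^{1-\bar\gamma}$ for large $r$, the function $u$ is positive and bounded, and it decreases strictly to $0$. For $r\leq e^L$ the function $\gamma$ is a constant $\gamma_0>0$, and $Q=r(1+r^2)^{-\gamma_0/2}$. In particular $u$ is smooth at the pole. We compute
\[
w:=-\Delta u=(1+\kappa^2-b)\,\frac Qr>0,
\]
and, with $P:=w'/u'$,
\[
r^2P=b(1+\kappa^2-b)+\dot b-2\kappa\dot\kappa .
\]
Define $f$ on $(0,u(0)]$ by $f(u(r))=w(r)$, so that $f'(u(r))=P(r)$. Both $w$ and $P$ tend to $0$ as $r\to\infty$, and $P(0)=\gamma_0(m+2)>0$. We extend $f$ by zero to $(-\infty,0]$, and by its tangent line to $[u(0),\infty)$. Then $f\in C^1(\R)$, $f\geq0$, and $u$ solves \eqref{eq}.

For $\tau\leq L$ we have
\begin{equation}\label{Pin}
r^2P=\gamma_0\,\theta\,\big(m+2-(\gamma_0+2)\theta\big).
\end{equation}
The right-hand side is increasing in $\theta\in[0,1]$, because $2(\gamma_0+2)\leq m+4-2s\leq m+2$. Hence $r^2P\leq\gamma_0(m-\gamma_0)\leq A^2$ there, by \eqref{id}. For $\tau\geq L$, the function $1-\theta$ and its derivatives are $O(e^{-2L})$. Thus, uniformly for $\tau\geq L$,
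\begin{equation}\label{Pout}
r^2P=\gamma(1+\kappa^2-\gamma)+O(1/L),\qquad\frac d{d\tau}(r^2P)=O(1/L).
\end{equation}
Moreover $\dot A=0$ for $\tau\leq L$, and $\dot A=O(1/L)$ everywhere. It follows from \eqref{id} that $r^2P\leq A^2+\dot A$ for all $r>0$, if $L$ is large.

The positive function $\phi=\exp(-\int_0^\tau A)$ therefore satisfies
\[
-\Delta\phi=\frac{A^2+\dot A}{r^2}\,\phi\geq f'(u)\phi\qquad\text{for }r>0 .
\]
Testing with $\psi^2/\phi$ gives \eqref{stab} for all $\psi$ supported away from the pole. Since a point has zero capacity, \eqref{stab} holds for every $\psi\in\Lipc(M)$. This proves the first assertion.

\smallskip
\noindent\textbf{Step 4}. Finally, let $a=1$. For $\tau\leq L$, \eqref{Pin} gives
\[
P=\gamma_0(1-\theta)\big(m+2-(\gamma_0+2)\theta\big),
\]
which is positive and decreasing in $r$. For $\tau\geq L$, the quantity $\gamma(1+\kappa^2-\gamma)$ has a positive lower bound independent of $L$. So, for large $L$, \eqref{Pout} gives $P>0$ and
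\[
r^2\dot P=\frac d{d\tau}(r^2P)-2r^2P<0 .
\]
Both $P=f'(u)$ and $u$ are thus positive and decreasing in $r$. Hence $f$ is convex and satisfies \textbf{(HF)}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} L. Ambrosio, X. Cabr\'e, \emph{Entire solutions of semilinear elliptic equations in $\R^3$ and a conjecture of De Giorgi}, J. Amer. Math. Soc. \textbf{13} (2000), 725--739.

\bibitem{BCN} H. Berestycki, L. Caffarelli, L. Nirenberg, \emph{Further qualitative properties for elliptic equations in unbounded domains}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{25} (1997), 69--94.

\bibitem{CFRS} X. Cabr\'e, A. Figalli, X. Ros-Oton, J. Serra, \emph{Stable solutions to semilinear elliptic equations are smooth up to dimension 9}, Acta Math. \textbf{224} (2020), 187--252.

\bibitem{DFSV} L. Damascelli, A. Farina, B. Sciunzi, E. Valdinoci, \emph{Liouville results for $m$-Laplace equations of Lane--Emden--Fowler type}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 1099--1119.

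\bibitem{DF1} L. Dupaigne, A. Farina, \emph{Stable solutions of $-\Delta u=f(u)$ in $\R^N$}, J. Eur. Math. Soc. \textbf{12} (2010), 855--882.

\bibitem{DF2} L. Dupaigne, A. Farina, \emph{Classification and Liouville-type theorems for semilinear elliptic equations in unbounded domains}, Anal. PDE \textbf{15} (2022), 551--566.

\bibitem{Fa} A. Farina, \emph{On the classification of solutions of the Lane--Emden equation on unbounded domains of $\R^N$}, J. Math. Pures Appl. \textbf{87} (2007), 537--561.

\bibitem{FMV} A. Farina, L. Mari, E. Valdinoci, \emph{Splitting theorems, symmetry results and overdetermined problems for Riemannian manifolds}, Comm. Partial Differential Equations \textbf{38} (2013), 1818--1862.

\bibitem{FF} A. Figalli, F. Franceschini, \emph{Stable semilinear elliptic equations: $\varepsilon$-regularity \`a la Brezis and dimensional bounds for the singular set}, arXiv:2606.21546.

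\bibitem{FS} D. Fischer-Colbrie, R. Schoen, \emph{The structure of complete stable minimal surfaces in 3-manifolds of nonnegative scalar curvature}, Comm. Pure Appl. Math. \textbf{33} (1980), 199--211.

\bibitem{Gr} A. Grigor'yan, \emph{Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math. Soc. \textbf{36} (1999), 135--249.

\bibitem{Gu} W. Guan, \emph{Nonexistence of stable solutions to Lane--Emden equations on graphs with polynomial volume growth}, arXiv:2610.15275.

\bibitem{HZZ} L.-H. Huang, Y. Zhou, W. Zou, \emph{Interior regularity for stable solutions of semilinear elliptic equations with sign-changing nonlinearities}, arXiv:2610.21641.

\bibitem{MPS} D.D. Monticelli, F. Punzo, B. Sciunzi, \emph{Nonexistence of stable solutions to quasilinear elliptic equations on Riemannian manifolds}, arXiv:1607.08470.

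\bibitem{Ne} G. Nedev, \emph{Regularity of the extremal solution of semilinear elliptic equations}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{330} (2000), 997--1002.

\bibitem{PRS} S. Pigola, M. Rigoli, A.G. Setti, \emph{Vanishing and Finiteness Results in Geometric Analysis}, Progress in Mathematics 266, Birkh\"auser, 2008.

\bibitem{Vi} S. Villegas, \emph{Asymptotic behavior of stable radial solutions of semilinear elliptic equations in $\R^N$}, J. Math. Pures Appl. \textbf{88} (2007), 241--250.

\end{thebibliography}

\end{document}
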